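# Quantum Ferrimagnetic Chains of Arbitrary Spins: Exact Separation into Ferromagnetic and Antiferromagnetic Parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heisenberg chains of alternating spins $S>s$ are studied rigorously. We prove that the antiferromagnetic gap stays open for every such pair and all positive couplings. Below a size-independent temperature, the partition function splits into a ferromagnetic factor carrying spin $S-s$ per cell, whose zeros lie on the Lee–Yang circle, and an antiferromagnetic factor carrying spin $2s$ per cell, whose response is thermally activated. This gives an exact counterpart, for all $S>s$, of the approximate susceptibility sum rule proposed for $S=2s$.

Chains built from two kinds of spins combine magnetic order with strong quantum fluctuations. The basic model is the ring of $N\ge2$ cells

$$
\mathcal H=\sum_{j=1}^N\left(J_1\,\mathbf S_j\cdot\mathbf s_j+J_2\,\mathbf s_j\cdot\mathbf S_{j+1}\right),\qquad S>s\ge\tfrac12,\quad J_1,J_2>0. \tag{1}
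$$

Let $M$ be the total magnetization, $E(M)$ the lowest energy at given $M$, and $M_0=(S-s)N$. By the Lieb–Mattis theorem [1], the lowest state at each $M$ is unique, has nonzero amplitudes with the Marshall signs, and has total spin $\max(|M|,M_0)$. Moreover $E(M)$ is constant for $|M|\le M_0$ and strictly increasing in $|M|$ beyond. The antiferromagnetic gap $\Delta_N=E(M_0+1)-E(M_0)$ is thus positive, but the theorem allows it to close as $N\to\infty$.

Such chains have been synthesized since the early 1980s [2], and the magnetization plateau produced by the gap has been observed [3]. Spin-wave and numerical studies [4] found a gapless ferromagnetic branch and a gapped antiferromagnetic one. From Monte Carlo data and modified spin waves, Yamamoto [5] proposed that for $J_1=J_2=J$ and $S=2s$ the susceptibility obeys

$$
\chi^{(S,s)\text{-ferri}}\approx\chi^{(S-s)\text{-ferro}}+\chi^{(2s)\text{-antiferro}}. \tag{2}
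$$

Yamamoto, Fukui, and Sakai [6] developed this into a classification of the chains. They found $\Delta/J\approx1.759$, $2.842$, $1.615$, and $2.730$ for $(S,s)=(1,\frac12)$, $(\frac32,\frac12)$, $(\frac32,1)$, and $(2,1)$. Higher-order spin waves and Schwinger bosons [7] provide further approximations.

Much less has been proved. Tian [8] established ground-state order. Lee–Yang methods have recently yielded size-independent gaps [9,10], but for the model (1) they require a staggered field. The recent proof of the spin-1 Haldane gap [11] concerns the uniform chain. We know of no proof that $\Delta_N$ stays positive at $J_1=J_2$, and of no exact version of Eq. (2). In this article we obtain both, without the condition $S=2s$.

We set $g\mu_{\rm B}=k_{\rm B}=1$ and $\beta=1/T$, and study $Z(z)=\mathrm{Tr}\,z^Me^{-\beta\mathcal H}$. It satisfies $Z(z)=Z(1/z)$ and has $2(S+s)N$ zeros, counted with multiplicity.

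**Theorem.** *For every model (1) the following statements hold.*

*(a) At any temperature, at least $2(S-s)N$ zeros of $Z$ lie on the unit circle.*

*(b) The gap satisfies $\Delta_*:=\inf_N\Delta_N>0$, and*

$$
\left|\Delta_N-(J_1+J_2)(S-s)\right|\le\frac1N\sum_{l=1}^N\left|J_1+J_2e^{2\pi il/N}\right|\le\sqrt{J_1^2+J_2^2}. \tag{3}
$$

*(c) For each $0<h<\Delta_*$ there is a $\beta_0$, independent of $N$, such that for $\beta\ge\beta_0$ we have $Z=Z_{\rm F}Z_{\rm AF}$ with*

$$
Z_{\rm F}=\prod_{l=1}^{2(S-s)N}\left(z^{1/2}-e^{i\theta_l}z^{-1/2}\right),\qquad
Z_{\rm AF}=\text{const}\prod_{l=1}^{2sN}(1-\zeta_lz)(1-\zeta_l/z), \tag{4}
$$

*where the $\theta_l$ are real and $|\zeta_l|<e^{-\beta h}$.*

We call the spin-$S$ and spin-$s$ sublattices A and B, and give their sites the signs $\epsilon_r=+1$ and $-1$. We write $\mathbf S_r$ for either kind of spin and $\psi$ for the ground state with $M=M_0$. Positive constants $C,c$ may change from line to line but never depend on $N$ or $\beta$.

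First, we prove (a) from the Lee–Yang property of Asano, Suzuki, Fisher, and Dunlop [12], which we use in the following form. Fix a real unit vector $\mathbf n$. Let $X$ be a finite product of factors $e^{-t\mathcal H}$ with $t\ge0$ and factors $e^{\boldsymbol\lambda\cdot\mathbf S_r}$ with

$$
\epsilon_r\,\mathbf n\cdot\mathrm{Re}\,\boldsymbol\lambda\ge|\mathbf n\times\mathrm{Im}\,\boldsymbol\lambda|. \tag{5}
$$

If the fields depend holomorphically on parameters in a domain where (5) holds, then $\mathrm{Tr}\,X$ vanishes either nowhere or everywhere in that domain. By Hurwitz's theorem this alternative passes to limits.

We recall the reason. Write each spin as a symmetrized sum of spin-$\frac12$ constituents, with basis labels 0 and 1 parallel and antiparallel to $\epsilon_r\mathbf n$. Call $X$ good if $\sum X_{\sigma\sigma'}x^\sigma x'^{\sigma'}$ has no zero in the open unit polydisc. Asano contraction shows that nonzero products of good operators are good, and that $\mathrm{Tr}[Xe^{a\sum\epsilon_r\mathbf n\cdot\mathbf S_r}]\ne0$ for good $X$ and $a>0$. Symmetrizers are good by the Grace–Walsh–Szegő theorem. A field factor on one constituent is good because (5) makes $v^\dagger(\epsilon_r\mathbf n\cdot\boldsymbol\sigma)v$ nondecreasing under its flow. A bond factor gives $(1+xx')(1+ww')+c(1-xw)(1-x'w')$. A zero of this would give a negative cross ratio, making the interior points $x,-w'$ alternate along a circle with the exterior points $1/w,-1/x'$, which is impossible. Trotter's formula and $a\to0$ complete the argument.

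With $\mathbf n=\hat z$, the polynomial $z^{(S+s)N}\mathrm{Tr}[z^Me^{a\sum\epsilon_rS^z_r}e^{-\beta\mathcal H}]$ has no zero on $|z|=1$ for $a>0$. As $a\to\infty$, the Néel state makes the term $z^{2SN}$ dominant. Hence exactly $2sN$ zeros lie outside the circle for every $a>0$, and at most $2sN$ do so at $a=0$. By $Z(z)=Z(1/z)$, at most $2sN$ lie inside. This proves (a).

With $\mathbf n=\hat y$, condition (5) admits real multiples of $S^z_r$. It also admits $\xi Q$ for $\mathrm{Im}\,\xi\ge0$, where $Q$ is $\epsilon_rS_r^-$ or $-\epsilon_rS_r^+$. We call these operators $Q$ *insertions*. The factor $1+\xi Q$ is admitted too, since it is a one-constituent exponential between two symmetrizers. Projectors on $\psi$, on the Néel state, and on the fully polarized state $|{\Uparrow}\rangle$ arise as limits.

It follows that $E(M)$ is convex, by the argument used in Ref. [10]. The polynomial $\langle{\Uparrow}|e^{-\xi\sum\epsilon_rS_r^+}e^{-t\mathcal H}e^{\sum\epsilon_rS_r^-}|{\Uparrow}\rangle$ has only real zeros. Its coefficients in $-\xi$ are therefore log-concave, and their decay rates as $t\to\infty$ are the $E(M)$. Thus for $0<h<\Delta_N$, $\psi$ is the unique ground state of $\mathcal H_h=\mathcal H-hM$, and all states with $M\ne M_0$ lie at least $\min(h,\Delta_N-h)$ above it.

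Second, we derive a correlation inequality. Let $f(\xi)=\langle\prod_a(1+\xi_aQ_a)\rangle$, with the insertions ordered in imaginary time and the average taken in $\psi$ or in a Gibbs state of $\mathcal H_h$. This polynomial is real, affine in each variable, and nonzero when all $\mathrm{Im}\,\xi_a>0$. Such polynomials satisfy $\partial_af\,\partial_bf\ge f\,\partial_a\partial_bf$ at all real points [13]. At real points where $f\ne0$ we can therefore define

$$
G_{ab}=(-\partial_a\partial_b\ln f)^{1/2},\qquad G_{aa}=|\partial_a\ln f|.
$$

Shift $\xi_c$ by $\sigma$ and put $\sigma'=\sigma/(1+\sigma\partial_c\ln f)$. For distinct $a,b,c$, direct substitution turns $G_{ab}^2$ into

$$
G_{ab}^2-\sigma'\,\partial_a\partial_b\partial_c\ln f+\sigma'^2G_{ac}^2G_{cb}^2.
$$

This is nonnegative for all real $\sigma'$, so $|\partial_a\partial_b\partial_c\ln f|\le2G_{ab}G_{ac}G_{cb}$. This is the known discriminant condition in three variables [13], and a related use of the same positivity appears in Ref. [14]. Hence $G_{ab}$ is locally Lipschitz, with

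$$
|\partial_cG_{ab}|\le G_{ac}G_{cb}. \tag{6}
$$

For coinciding indices, (6) follows directly from $\partial_a^2f=0$. At $\xi=0$ we have $G_{aa}=0$ and $G_{ab}^2=|\langle Q_aQ_b\rangle|\le C$.

We need two consequences. Along a real ray parametrized by $\max|\xi_a|$, the largest row sum $\Gamma$ of $G$ obeys $\Gamma'\le\Gamma^2$. Since $\Gamma$ bounds each $|\partial_a\ln f|$,

$$
f(\xi)\ne0\quad\text{for real }\xi\text{ with }\ \max_a|\xi_a|\cdot\max_a\sum_bG_{ab}(0)<1. \tag{7}
$$

Next, let $\Pi$ be a product of at most four insertions, and let $Q_1,Q_2$ be two more. Write $\Gamma_i$ for the largest $G_{ia}(0)$ with $Q_a$ in $\Pi$. Then

$$
|\langle Q_1Q_2\Pi\rangle-\langle Q_1Q_2\rangle\langle\Pi\rangle|\le C\left(G_{12}(0)\,\Gamma_1\Gamma_2+\Gamma_1^2\Gamma_2^2\right). \tag{8}
$$

To see this, keep $\xi_1=\xi_2=0$ and vary the variables of $\Pi$ in a small fixed real cube. By (6), all entries of $G$ stay bounded and $G_{ia}\le2\Gamma_i$. Hence $G_{ii}\le C\Gamma_i^2$, and $G_{12}$ changes by at most $C\Gamma_1\Gamma_2$. Since $\partial_1\partial_2f/f=\partial_1\ln f\,\partial_2\ln f-G_{12}^2$, the polynomial $\partial_1\partial_2f-\langle Q_1Q_2\rangle f$ is bounded on the cube by the right side of (8). Its coefficients then obey the same bound.

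Third, we prove Eq. (3). Represent a vector $|v\rangle$ by the polynomial $\langle\text{Néel}|e^{\sum x_iS_i^++\sum w_js_j^-}|v\rangle$. Then

$$
\mathbf S\cdot\mathbf s=-Ss+2Ss\,xw+(1-xw)(sx\partial_x+Sw\partial_w)+\tfrac12(1-xw)^2\partial_x\partial_w,
$$

$$
S^+_{\rm tot}=\sum_i\partial_{x_i}+\sum_j(2sw_j-w_j^2\partial_{w_j}).
$$

Let $\varphi$ be the lowest state with $M=M_0+1$. Counting degrees and using translation invariance, we may normalize the two states so that

$$
\psi=1-\sum_{ij}v_{ij}x_iw_j+O(x^2),\qquad
\frac\varphi\psi=\sum_jw_j+\sum_ix_i\,w^{\mathsf T}c_iw+O(x^2),
$$

with real symmetric matrices $c_i$. Both states are annihilated by $S^+_{\rm tot}$, which gives $\sum_iv_{ij}=2s$ and $\sum_ic_i=I$.

Each $c_i$ is positive semidefinite. Indeed, by (5) with $\mathbf n=-\hat y$, the polynomial of $e^{-t\mathcal H}e^{\xi\sum s_j^+}|\text{Néel}\rangle$ is nonzero when all $x_i,w_j$ lie in the upper half-plane and $\mathrm{Im}\,\xi\le0$. Its logarithmic derivative at $\xi=0$ thus has nonnegative imaginary part. Multiplying by $e^{t\Delta_N}$ and letting $t\to\infty$ gives $\mathrm{Im}(\varphi/\psi)\ge0$. Hence $\varphi/\psi$ is nondecreasing in $x_i$ at real points, which is the assertion.

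Let $e_l=(e^{2\pi ilj/N})_j$. The $c_i$ are translates of one another and sum to $I$, so $e_l^\dagger c_ie_l=1$. Positivity then gives $|e_l^\dagger c_ie_0|\le1$. With $J_{ij}$ the coupling between $\mathbf S_i$ and $\mathbf s_j$, the two eigenvalue equations at $x=0$, $w=e_0$ yield

$$
\Delta_N=(J_1+J_2)(S-s)+\sum_jJ_{ij}(c_ie_0)_j.
$$

Expanding $(J_{ij})_j$ in the $e_l$ proves Eq. (3).

Fourth, we prove $\Delta_*>0$. Equation (3) already does so for $S-s\ge1$, but it misses $(1,\frac12)$. The following argument covers all pairs and also gives the spatial decay needed for (c). Since each $\Delta_N$ is positive, we may assume that $N$ is large.

We use the loop representation [15]. Each spin-$\frac12$ constituent is a *line* $-L\le t\le L$, and the lines carry independent Poisson *marks* of three types:

- *Bars*, at rate $J/4$ on each pair of lines coupled by a bond $J$. A bar stands for twice the singlet projector.
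- *Switches*, at rate $J/2$ on the same pairs. A fair coin makes each switch either a bar ("on") or nothing ("off").
- *Exchanges*, at rate 1 on each pair of lines of the same site. They act trivially on physical states.

Orient A lines toward the future and B lines toward the past. A *strand* follows the orientation and crosses to the other line at every bar or exchange. At $t=\pm L$, expand $\psi$ in valence-bond states, in which every B constituent forms a singlet with an A constituent and the other $2M_0$ point up. The coefficients can be chosen nonnegative and invariant under translations and on-site permutations, because $\psi$ is obtained by evolving the symmetrized dimer state. Strands continue along these singlets.

A strand is either a closed loop or *open*, running between unpaired boundary lines. Open strands carry the Néel spin direction, and closed loops carry either direction. A configuration therefore has the weight $2^{\#\text{closed loops}}$, which one mark changes by at most a factor 2. Consequently, given all other marks, those in a region are dominated by a Poisson process of doubled rates, and any prescribed pattern in a bounded region has probability bounded below. We refer to this as *finite energy*.

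Put $G(x,y;t)=|\langle S_y^-(t)S_x^+(0)\rangle|^{1/2}$, time-ordered in $\psi$. The idea is that open strands have a net drift toward the future, whereas the strand responsible for $G$ at $t>0$ must come back. This mismatch produces entropy, which forces $G$ to decay. There are six steps.

*(i) Equal-time correlations decay on average.* We claim that for each $\eta>0$ there is an $R\ge1/\eta$, independent of $N$, such that

$$
\sum_{y\text{ within }R\text{ cells of }x}G(x,y;0)\le\eta R. \tag{9}
$$

Let $n$ be the number of lines. Call the crossings of $t=0$ by a strand its *visits*; they alternate between A and B. The region $t<0$ pairs every B line with an A line and leaves $2M_0$ A lines single. A *route* is a sequence of distinct lines $b_0,a_1,b_1,\dots,a_m$ in which $a_i$ is adjacent to $b_{i-1}$, $b_i$ is the partner of $a_i$, and $a_m$ is single.

Any set of B lines has at least $S/s$ times as many neighbors as members. If its members have no route with $m\le l$, all these neighbors have partners, and the partners have no route with $m\le l-1$. By induction, at most $(s/S)^ln$ B lines lack a route with $m\le l$. For the others, choose such a route as a function of the region $t<0$. Its lines carry a mark during $(0,\tau)$ with probability at most $Cl\tau$.

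Call a strand long if it has at least $\ell^2$ visits. If $b_0$ lies on a long strand and has an unmarked route, pass to the last $b_i$ on a long strand. This map is at most $C^l$-to-one. At most $n/\ell$ lines are among the last $\ell$ visits of a long open strand. For any other $b_i$, insert bars on $(b_i,a_{i+1}),\dots,(b_{m-1},a_m)$ during $(0,\tau)$.

The open strand entering at $a_m$ now runs to $b_i$ and then through the $\ell$ visits that followed $b_i$. These are undisturbed, because the intermediate lines of the route lay on other strands and $a_m$ was a first visit. At most $n/\ell$ strands have $\ell$ or more visits, and the inserted bars are recovered, up to their number, by following such a strand from its first visit. Finite energy thus bounds the expected number of these $b_i$ by $C_{l,\tau}n/\ell$. This is a counting argument of Burton–Keane type [16].

A given line therefore lies on a long strand with probability

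$$
p\le C\left[(s/S)^l+l\tau+C_{l,\tau}/\ell\right].
$$

We make $p$ small by choosing $l$, $\tau$, and $\ell$ in this order. Only lines on a common strand contribute to $G^2$, so the sum of $G^2$ over the range in (9) is at most $C(\ell^2+pR)$. The Cauchy–Schwarz inequality gives (9).

*(ii) A block identity.* Fix a site $o$ in cell 0. Cut one of its lines at $t=0$, and treat the two new ends as open ends. Let $U$ be the strand that terminates at the cut. Let $\mathbb E$ denote integration with the resulting weights, summed over the lines of $o$ and divided by the total uncut weight. Along a strand, $S^-$ flips the spin away from the Néel direction and $S^+$ flips it back. Hence

$$
u(r,t):=G(o,r;t)^2=\mathbb E\,\#\{\text{lines of }r\text{ on }U\text{ at time }t\}.
$$

If a mark on $U$ is removed, at least one of its two points remains on $U$, as one sees by tracing $U$ backward from the cut. By finite energy, the density of marks on $U$ is therefore at most $C$ times the sum of $u$ over the sites concerned. We call this the *mark bound*.

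Consider a block $\Lambda$ of $R$ consecutive cells at a time $t\ne0$. Let $U_A,U_B$ count its A and B lines on $U$, and put $V=U_A+U_B$. Let $W_A,W_B$ count its lines on all open strands.

The expected number of triples of lines at sites $x,y,x'$ that lie on $U$ in this order is at most $|\langle S_x^-S_y^+S_{x'}^-S_o^+\rangle|$. By (8) with $\Pi=\pm S_y^+S_{x'}^-$, this is at most

$$
C[u(x,t)+u(x',t)]\,[G(y,x;0)+G(y,x';0)].
$$

Equation (9) gives $\mathbb EV(V-1)(V-2)\le C\eta R^2\,\mathbb EV$, and hence $\mathbb EV^2\le C\sqrt\eta R\,\mathbb EV$.

Now insert $2\epsilon_yS_y^z=\epsilon_y[S_y^+,S_y^-]$ into $\langle S_x^-S_o^+\rangle$. It counts the open lines of $y$, minus twice those that follow $x$ on $U$. Summed over the block, the latter contribution is at most $2\mathbb EV^2$. By (8), the correlation factorizes up to an error $C[u(x,t)+u(y,t)]G(y,x;0)$. Therefore

$$
\mathbb E[U_BW_A-U_AW_B]=R\,(m_A\mathbb EU_B-m_B\mathbb EU_A)+O(\sqrt\eta R)\,\mathbb EV, \tag{10}
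$$

where $m_A=2\langle S_j^z\rangle$ and $m_B=-2\langle s_j^z\rangle$ satisfy $m_A-m_B=2(S-s)$.

*(iii) A weighted lower bound.* Label the cells by $|j|\le N/2$, fix $k\ge14$, and for small $\delta>0$ put

$$
d=(1+t^2+\delta^2j^2)^{1/2},\quad \rho=\max(t+d/2,0),\quad \Xi=\rho^kd^{-4},\quad \omega=\partial_t\Xi.
$$

Since $\partial_t\rho\ge\frac12$ where $\rho>0$, and $\rho\le\frac32d$, the weight $\omega$ is comparable to $\rho^{k-1}d^{-4}$. Also $|\partial_j\Xi|\le C\delta\omega$ and $|\nabla\omega|\le C\omega/\rho$, with $C$ independent of $\delta$.

Let $K$ be large. The region $\rho\le K(1+\ln d)$ contains the cut. Together with any bounded neighborhood, it contributes $O(1)$ to all weighted sums below, because $u$ is bounded and $(1+\ln d)^kd^{-4}$ is integrable. Here $O(1)$ may depend on every parameter except $N$. Outside this region $\omega$ varies slowly.

Let $\mathcal M_A$ and $\mathcal M_B$ be $\sum_r\int\omega u\,dt$ over the two sublattices, and put $\mathcal M=\mathcal M_A+\mathcal M_B$. These are finite because $\Delta_N>0$. In the computations that follow, the weights are cut off at a large time less than $L$, and the cutoff is then removed at fixed $N$. We shall show that $\mathcal M=O(1)$.

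The total change of $\Xi$ along $U$ is at most 1, because $U$ ends at the cut and starts there or at $t=-L$. In expectation, motion along the lines contributes $\mathcal M_A-\mathcal M_B$ to this change. Jumps are controlled by the mark bound, so

$$
|\mathcal M_A-\mathcal M_B|\le C\delta\mathcal M+O(1).
$$

For a quantity $X$ attached to the block starting at cell $j$ at time $t$, write $[\![X]\!]=\sum_j\int\omega\,\mathbb EX\,dt$. Equation (10) gives

$$
\begin{aligned}
{[\![}U_BW_A-U_AW_B{]\!]}&\ge R^2\left[S-s-C(\delta+\sqrt\eta+R/K)\right]\mathcal M-O(1)\\
&\ge\tfrac12(S-s)R^2\mathcal M-O(1).
\end{aligned} \tag{11}
$$

For the last line we fix $\delta$ and $\eta$ small, which fixes $R$, and require $K$ to be large.

*(iv) An entropy bound.* Let $\mathcal E$ record the cut, the boundary states, the positions and types of all marks, and all closed loops. Only the coins of switches with four open legs remain hidden. Let $F$ be the conditional probability, given $\mathcal E$, that a point lies on $U$. A similar exposure of loops is used for the ferromagnet in Ref. [17].

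If the two strands through a hidden switch are distinct, reversing its coin exchanges their continuations and changes neither $\mathcal E$ nor the weight. If they coincide, either all four legs lie on $U$ or none does. Hence both incoming legs have $F=(F_1+F_2)/2$, where $F_1,F_2$ are the values on the outgoing legs. Everywhere else $F$ is constant along strands.

With $\Phi(F)=-F\ln F$, each hidden switch satisfies

$$
D:=2\Phi\!\left(\frac{F_1+F_2}2\right)-\Phi(F_1)-\Phi(F_2)\ge\frac{(F_1-F_2)^2}{2(F_1+F_2)}.
$$

Summation by parts along the strands bounds $\sum\omega D$ by the integral of $\Phi(F)$ against the variation of $\omega$, on lines and across marks, plus $O(1)$ from the cut. We use $\Phi(F)\le kF\ln d+d^{-k}$ and the mark bound to obtain

$$
\mathbb E\sum\omega D\le C\sum_r\int\rho^{k-2}d^{-4}\,(u\ln d+d^{-k})\,dt+O(1)\le\frac CK\mathcal M+O(1).
$$

Since $|F_1-F_2|\le K^{1/2}D+K^{-1/2}(F_1+F_2)$, it follows that

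$$
\mathbb E\sum_{\text{hidden switches}}\omega\,|F_1-F_2|\le CK^{-1/2}\mathcal M+O(1). \tag{12}
$$

*(v) Comparison of the two bounds.* The quantity $U_BW_A-U_AW_B$ is the sum, over A lines $x$ and B lines $y$ of $\Lambda$, of

$$
Y_{xy}=\mathbf 1(x,y\text{ open})\,[\mathbf 1(y\in U)-\mathbf 1(x\in U)].
$$

Enlarge $\Lambda$ by $R'\ge R$ cells on each side to obtain $\Lambda'$, and let $\mathcal B=\Lambda'\times(t-1,t+1)$. Let $\mathcal A$ be the event that $\Lambda'\times(t-\tau,t+\tau)$ contains no mark and that two adjacent interior lines $a,b$ of $\Lambda'$ both lie on closed loops at time $t$.

Whether $U$ meets $\mathcal B$ is decided by the marks outside $\mathcal B$. Given these, $\mathcal A$ fails with probability at most $C(R'\tau+e^{-cR'})$. This follows from finite energy, since two consecutive bars on one pair, on either side of $t$, produce such lines $a,b$. Moreover, if $U$ meets $\mathcal B$, it crosses time $t$ in $\Lambda'$ or has a mark touching $\mathcal B$. Hence $[\![\mathbf 1(U\text{ meets }\mathcal B)]\!]\le CR'\mathcal M+O(1)$ for $K\ge R'$. We choose $R'$ and then a new $\tau$ so that the complement of $\mathcal A$ contributes at most $\frac14(S-s)R^2\mathcal M+O(1)$ to (11).

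On $\mathcal A$, take the first such pair $(a,b)$ in a fixed order, and fill the empty window as follows. Begin with a bar on $(a,b)$. After it these two lines are joined to each other, and we call them vacant. A further bar between one vacant line and another neighbor moves that neighbor's strand to the other vacant line, leaving the newly barred pair vacant. The vacant pair can thus slide along the chain, and each site it enters passes one strand of our choice back by one cell.

An A site has $2S\ge2$ lines, so we can either move the strand of $x$ or pass it by. Sliding back and forth carries it as far as needed in either direction, while the strand of $y$ is kept within one cell of its position. At some stage the two are adjacent. There we insert a switch between them in the off state, and then undo the slides in reverse order.

Bars on pairs sharing one line satisfy $ee'e=e$, so the whole sequence acts as a single bar on $(a,b)$. It only merges or splits closed loops, changing the weight by $2^{\pm1}$. For $x,y$ open, this factor is determined by the new $\mathcal E$. The new $\mathcal E$ also determines whether a configuration with the switch off arises from this construction.

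Now $Y_{xy}$ is the difference of the indicators of $U$ on the outgoing legs of the new switch. This difference vanishes if the two strands coincide, and otherwise it is unchanged by reversing the coin. The condition "off" can therefore be replaced by a factor $\frac12$. Conditioning on $\mathcal E$ gives

$$
|\mathbb E\,\mathbf 1_{\mathcal A}Y_{xy}|\le C_{R',\tau}\,\mathbb E\sum_{\text{hidden switches in }\mathcal B}|F_1-F_2|.
$$

Combining this with (11) and (12), we find

$$
\tfrac14(S-s)\mathcal M\le C_{R',\tau}K^{-1/2}\mathcal M+O(1).
$$

We choose $K$ last and conclude that $\mathcal M=O(1)$.

The mark bound also controls $|\partial_tu|$ by nearby values of $u$, so this integrated estimate gives a pointwise one. We have $\omega\ge cd^{k-5}$ for $t\ge-d/3$, and $k$ is arbitrary. Thus for every $p$ there are constants $C_p,c_p>0$ such that, for a site $r$ in cell $j$,

$$
u(r,t)\le C_p(1+|j|+|t|)^{-p}\qquad\text{whenever }t\ge-c_p|j|. \tag{13}
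$$

*(vi) Exponential decay.* We now use (8) as a finite-size criterion, in the spirit of the Simon–Lieb inequality [18]. Put $q(x,y)=[1+\mathrm{dist}(x,y)]^{-2}$, which satisfies $q*q\le Cq$, and let

$$
g(t)=\sup_{t'\ge t}\max_{x,y}\frac{G(x,y;t')}{q(x,y)}.
$$

By (13), $g(t)\le Ct^{-3}$ for $t>0$.

Differentiating $G^2$ in $t$ inserts $\langle\mathcal H\rangle-\mathcal H$, which we place at time $t/2$. Each bond of $\mathcal H$ is a combination of products of at most four insertions. Summing (8) over the bonds gives

$$
|\partial_tG^2|\le C(q\nu^2G+q^2\nu^4),\qquad \nu(t)=g(t/2).
$$

We integrate, take the supremum over later times, and solve the resulting quadratic inequality. This yields

$$
G(t)\le G(\infty)+Cq\left[\int_t^\infty\nu^2+\Big(\int_t^\infty\nu^4\Big)^{1/2}\right]. \tag{14}
$$

Here $G(\infty)=0$. With $\bar g(t)=g(t)+\int_t^\infty g$, Eq. (14) gives $g(t)\le Cg(t/2)\bar g(t/2)$, and hence $\bar g(t)\le C_1\bar g(t/2)^2$.

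Choose $t_0$, independent of $N$, with $C_1\bar g(t_0)\le1/e$. Iteration gives $C_1\bar g(2^nt_0)\le e^{-2^n}$. By the Marshall signs, $S_x^+\psi$ has nonzero overlap with $\varphi$, so $G(x,x;t)^2$ decays exactly at the rate $\Delta_N$. Therefore $\Delta_N\ge2/t_0$, and (b) is proved.

Finally, we pass to positive temperatures. Let the field $h'$ range over a compact interval in $(0,\Delta_*)$ with $h$ in its interior, and let $\gamma>0$ bound $\min(h',\Delta_*-h')$ from below there. The ground-state correlation evolved with $\mathcal H_{h'}$ is $e^{h't}u(r,t)\le Ce^{-\gamma|t|}$. For $t\ge-c_p|j|$ we interpolate between this bound and (13), giving the latter a small exponent $\alpha$ and taking $p=4/\alpha$. For $t<-c_p|j|$ the decay in time already implies decay in space. In both cases

$$
[e^{h't}u(r,t)]^{1/2}\le C_0\,q(o,r)\,e^{-\mu|t|},\qquad\mu=\gamma/4.
$$

In the Gibbs state of $\mathcal H_{h'}$, two insertions divide the time circle into arcs $t$ and $t'=\beta-t$. Let $\nu(\beta)$ be the maximum of $G/q$ over all sites and all $t,t'\ge\beta/4$. Suppose that

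$$
\nu(\beta')\le2C_0e^{-\mu\beta'/4}\qquad\text{for all }\beta'\ge\beta. \tag{15}
$$

For arbitrary $t,t'$, stretch the longer arc to infinity while keeping the shorter one fixed. The derivative inserts $\langle\mathcal H_{h'}\rangle-\mathcal H_{h'}$. We place it at the midpoint of the longer arc, at least a quarter period from both insertions. The derivation of (14) applies with the period as the variable, and gives

$$
G\le q\left[C_0e^{-\mu\min(t,t')}+Ce^{-\mu\beta/2}\right]. \tag{16}
$$

For $\beta$ above some $\beta_1$ independent of $N$, this improves the factor 2 in (15) to $\frac32$.

At fixed $N$, (15) holds for large $\beta$. Indeed, one of the two arcs carries a state with $M\ne M_0$, so $\nu^2=O(e^{-\gamma\beta/4})$. Continuity in $\beta$ then proves (15) and (16) for all $\beta\ge\beta_1$.

Now consider

$$
\mathcal Z(b,h')=\mathrm{Tr}\exp\Big[-\beta\mathcal H_{h'}+\beta b\sum_r\epsilon_r(S_r^--S_r^+)\Big].
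$$

Its Trotter approximation with $n\ge\beta$ slices is proportional to a polynomial $f$ with all $\xi_a=\beta b/n$. By (16), the row sums of $G$ are at most $Cn/\beta$. Equation (7) therefore excludes real zeros with $|b|<b_0$, where $b_0$ is independent of $n$, $N$, and $\beta$. These approximations have no nonreal zeros in $b$. Hurwitz's theorem thus gives $\mathcal Z\ne0$ on a fixed real rectangle around $(0,h)$. By (5) with $\mathbf n=\pm\hat y$, we also have $\mathcal Z\ne0$ whenever $2|\mathrm{Im}\,b|>|\mathrm{Im}\,h'|$.

The edge-of-the-wedge theorem [19] states that a function holomorphic in the tubes over two opposite open cones, and continuous across a real open set, extends holomorphically to a complex neighborhood of that set. The neighborhood depends only on the set and the cones. Applied to $1/\mathcal Z$, it gives $\mathcal Z(0,h')\ne0$ in a complex disc $|h'-h|<c$, with $c$ independent of $N$ and $\beta$.

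For $\beta\ge\beta_0:=\max(\beta_1,2\pi/c)$, the image of this disc under $z=e^{\beta h'}$ contains the whole circle $|z|=e^{\beta h}$. The number of zeros of $Z$ outside that circle is therefore the same for all $\beta\ge\beta_0$. As $\beta\to\infty$, the term with $M=M_0$ dominates on the circle, so this number is $(S+s)N-M_0=2sN$. Their reciprocals are $2sN$ further zeros $\zeta_l$, with $|\zeta_l|<e^{-\beta h}$. Exactly $2(S-s)N$ zeros remain, and by (a) they all lie on the unit circle. This proves (c).

We have thus arrived at an exact *sum rule*. The zero-field susceptibility is $T\chi=(z\partial_z)^2\ln Z$ at $z=1$. For all $S>s$, all $N$, and $\beta\ge\beta_0$, Eq. (4) gives

$$
\chi=\chi_{\rm F}+\chi_{\rm AF}, \tag{17}
$$

$$
T\chi_{\rm F}=\sum_{l=1}^{2(S-s)N}\frac1{4\sin^2(\theta_l/2)}\ge\frac{(S-s)N}2,
$$

$$
T\chi_{\rm AF}=-\sum_{l=1}^{2sN}\frac{2\zeta_l}{(1-\zeta_l)^2},\qquad |T\chi_{\rm AF}|\le\frac{sN}{\sinh^2(\beta h/2)}.
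$$

The two sets of zeros are separated, so the decomposition is unique. The factor $Z_{\rm F}$ has the magnetization range and the circle property of a spin-$(S-s)$ ferromagnet of $N$ sites, and its susceptibility per site diverges as $T\to0$. The factor $Z_{\rm AF}$ has the magnetization range of a spin-$2s$ chain of $N$ sites and the activated response of a gapped antiferromagnet.

The activation energy is the gap itself. At fixed $N$ and $\beta\to\infty$, the dominance of $M=M_0$ gives $|\zeta_l|<e^{-\beta h}$ for every $h<\Delta_N$. The ratio of the coefficients of $z^{M_0+1}$ and $z^{M_0}$ in Eq. (4) is $-\sum\zeta_l+O(e^{-2\beta h})$, and it is also asymptotic to $e^{-\beta\Delta_N}$. Hence $T\chi_{\rm AF}\sim2e^{-\beta\Delta_N}$.

An exact rule cannot use the uniform Heisenberg chains of coupling $\pm J$ that appear in Eq. (2). At infinite temperature, the two sides of that equation give values of $T\chi/N$ differing by $\frac23s(S-2s)$. For $S=2s$, put $\kappa=S(S+1)/[s(s+1)]$. In units of $\frac29\beta J[s(s+1)]^2$, the terms of first order in $\beta$ are $-2\kappa$ on the left and $1-\kappa^2$ on the right. They would agree only at the irrational value $\kappa=1+\sqrt2$.

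Our factors are accordingly defined by their zeros, and we do not claim that they come from short-range Hamiltonians. The proof gives no useful numerical value for $\beta_0$, nor a useful numerical lower bound on the gap when $S-s=\frac12$. The $T^{-2}$ law predicted by modified spin waves [5,6] also remains to be proved. By Eq. (17), it is now a question about the zeros on the unit circle alone.
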